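\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
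\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Diagonalization of Unbounded Hamiltonians\\ by the Brockett-Wegner Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brockett-Wegner flow $\partial_t\HH_t=[\HH_t,[\HH_t,\A]]$ is meant to carry a Hamiltonian $\HH_0$, along its unitary orbit, to an operator commuting with $\A$. For unbounded operators, global solutions and their limits have been available only for Hamiltonians that are quadratic in bosonic or fermionic fields. We prove that the flow has a unique global solution for any two self-adjoint operators satisfying $\Vert\e^{is\HH_0}-\e^{is\A}\Vert=\mathcal{O}(|s|^{\beta})$ with $\beta>0$. This includes all bounded perturbations, in particular interacting fermionic fields, as well as atoms and molecules. If $\A$ is bounded from below with compact resolvent, the flow diagonalizes $\HH_0$ at any coupling. For relatively compact perturbations of a semibounded $\A$, it also converges on the continuous subspace. Finally, we relate the flow to scattering theory. If some intertwiner of $\HH_0$ and $\A$ has strictly positive real part, the unitary flow converges to the geodesic midpoint of the two wave operators, and $\sqrt{\pi t}\,(\A-\HH_t)$ converges to the scattering phase shift. The proofs identify the flow with a harmonic map heat flow into the unitary group. \bigskip

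\noindent\textbf{Keywords:} Brockett-Wegner flow, unbounded operators, interacting fermions, wave operators, harmonic map heat flow. \bigskip

\noindent\textbf{2020 AMS Subject Classification:} 81Q10, 47J35, 47A40, 58E20
\end{abstract}

\tableofcontents

\section{Introduction}

Continuous unitary transformations have been a working tool of many-body physics for thirty years. They were introduced by Brockett \cite{Brockett} for matrices, and by G{\l}azek and Wilson \cite{GW} and Wegner \cite{Wegner} for Hamiltonians. They are now common in condensed matter theory \cite{Kehrein} and nuclear physics \cite{BFP}. In its basic form, the method consists in solving the Brockett-Wegner flow
\begin{equation}
\partial_t\HH_t=[\HH_t,[\HH_t,\A]]\ ,\qquad \HH_t=\U_t\HH_0\U_t^{\ast}\ ,\qquad \partial_t\U_t=[\A,\HH_t]\U_t\ ,\qquad \U_0=\one\ , \label{BW}
\end{equation}
where $\HH_0$ is the Hamiltonian to be diagonalized and $\A$ is a reference operator, typically the free Hamiltonian. One hopes that the solution exists for all times, that $\HH_t$ tends to an operator commuting with $\A$, and that the unitary operators $\U_t$ converge.

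Little of this has been proven in the setting of the applications, where both operators are unbounded and the spectrum is often continuous. Bach and Bru \cite{BB1} established global existence for bounded operators, local existence for certain unbounded ones, and convergence for Hilbert-Schmidt operators. The related Toda flow on bounded operators was studied by Deift, Li and Tomei \cite{DLT}. To our knowledge, global solutions and limits for unbounded operators are known only for quadratic Hamiltonians, with $\A$ being the particle number operator. The bosonic case is due to Bach and Bru \cite{BB2}, and the fermionic case to Bru and Metraud \cite{BM,BM2}. These works use the fact that quadratic expressions are closed under commutators, which fails as soon as the particles interact. Bru and Metraud \cite{BM} stress that both the well-posedness and the asymptotics of the general unbounded flow are difficult problems. They are the subject of the present paper.

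Our first result, Theorem \ref{thm-exist}, gives a unique global solution to (\ref{BW}) for any pair of self-adjoint operators such that
\begin{equation*}
\Vert\e^{is\HH_0}-\e^{is\A}\Vert=\mathcal{O}(|s|^{\beta})\qquad\text{for some }\beta>0\ .
\end{equation*}
No algebraic structure, smallness, semiboundedness or commutator bound is needed. Within the class of solutions considered here, this condition is also necessary. It holds whenever $\HH_0-\A$ is bounded, and for all atomic and molecular Hamiltonians with $\A$ being the kinetic energy.

We then study the limit $t\to\infty$ at arbitrary coupling. When $\A$ is bounded from below with compact resolvent, $\U_t$ converges to a unitary operator that diagonalizes $\HH_0$ (Theorem \ref{thm-discrete}). This applies to confined fermionic fields with any bounded interaction. For relatively compact perturbations, the flow converges on the continuous subspace and recovers the spectral resolution of $\HH_0$ there (Theorem \ref{thm-compact}).

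For continuous spectrum, an operator has many diagonalizations, and it is not obvious which one the flow should select. Theorem \ref{thm-scatt} answers this question. Let $\W_{\pm}$ be the wave operators and write the scattering operator as $\W_+^{\ast}\W_-=\e^{2i\Theta}$. If some bounded intertwiner of $\HH_0$ and $\A$ has strictly positive real part, then, in the strong operator topology,
\begin{equation}
\lim_{t\to\infty}\U_t^{\ast}=\W_+\e^{i\Theta}=\W_-\e^{-i\Theta}\qquad\text{and}\qquad\lim_{t\to\infty}\sqrt{\pi t}\,(\HH_t-\A)=-\Theta\ . \label{intro-limit}
\end{equation}
The hypothesis covers weakly coupled many-body Schr\"{o}dinger operators. For the separable interactions of Section \ref{sec-examples}, it holds exactly as long as the phase shift does not reach $\pm\pi/2$. Physicists have observed on momentum grids that the limit of the flow encodes the phase shifts \cite{RST}, and that bound states disturb the flow \cite{GP}. We know of no earlier proof of a statement like (\ref{intro-limit}).

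All proofs start from one observation: the curve $s\mapsto\e^{is\A}\U_t\e^{-is\HH_0}$ evolves by the harmonic map heat flow of Eells and Sampson \cite{ES}, with the unitary group as target. The unbounded operators then only enter through the initial curve. We control this heat flow by a maximum principle for operator inequalities, modeled on Hamilton's \cite{Hamilton} and on the criterion of Evans and Hanche-Olsen \cite{EH}. The hypothesis behind (\ref{intro-limit}) is an operator version of the hemisphere condition of J\"{a}ger and Kaul \cite{JK} and Kendall \cite{Kendall}. Their arguments use a Riemannian distance, which is not available for the operator norm. We replace it by a positivity preserving evolution that dominates the linearized flow.

Two limitations should be stated. We do not prove convergence of $\U_t$ in the continuum beyond the hypothesis of Theorem \ref{thm-scatt}. Moreover, our assumptions tie $\A$ to $\HH_0$. They generally exclude the choice of the particle number operator made in \cite{BB2,BM}, as well as the extensive interactions discussed by Hastings \cite{Hastings}.

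In summary, the main results are (a) Theorem \ref{thm-exist} on well-posedness, (b) Theorems \ref{thm-discrete} and \ref{thm-compact} on asymptotics at arbitrary coupling, and (c) Theorem \ref{thm-scatt} on scattering. The paper has two parts, and in each of them the statements precede the technical work:

\begin{itemize}
\item Section \ref{sec-flow} contains (a) and (b). The link with harmonic maps is explained in Section \ref{sec-harmonic} and the proofs are in Section \ref{sec-tech1}. The appendix (Section \ref{sec-appendix}) shows that the flow can fail to exist when $\A$ is unrelated to $\HH_0$.

\item Section \ref{sec-scatt} contains (c), followed by examples. The proofs are in Section \ref{sec-tech2}.
\end{itemize}

\section{Diagonalizing Flow on Unbounded Operators\label{sec-flow}}

\subsection{Preliminary Definitions}

Let $\HH_0$ and $\A$ be self-adjoint operators on a separable complex Hilbert space $\X$. The algebra of bounded operators is $\mathcal{B}(\X)$, with norm $\Vert\cdot\Vert$, and $\Vert\cdot\Vert_2$ is the Hilbert-Schmidt norm. We set $\re X\doteq(X+X^{\ast})/2$, $\im X\doteq(X-X^{\ast})/2i$ and $\{X,Y\}\doteq XY+YX$.

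The bottom of the essential spectrum of $\A$ is denoted by $\Sigma(\A)$, with $\Sigma(\A)=\infty$ if this spectrum is empty. We write $\X_{\mathrm{c}}(\A)$ for the continuous subspace of $\A$ and $\X_{\mathrm{d}}(\A)$ for its spectral subspace associated with $(-\infty,\Sigma(\A))$. Let
\begin{equation*}
\tau_s(X)\doteq\e^{is\A}X\e^{-is\A}\ ,\qquad s\in\R,\ X\in\mathcal{B}(\X)\ .
\end{equation*}
If $s\mapsto\tau_s(X)$ is norm differentiable, then $X$ preserves the domain $\mathcal{D}(\A)$, the commutator $[\A,X]$ is bounded, and the derivative at $s=0$ is $i[\A,X]$.

Given an interval $I$, a function of $(t,s)\in I\times\R$ with values in $\mathcal{B}(\X)$ is called \emph{smooth} if all its partial derivatives exist in norm and are bounded on $I'\times\R$ for every compact $I'\subseteq I$. A prime on such a function means $\partial_s$. We also regard it as a function of $t$ with values in the $C^{\ast}$-algebra $\mathcal{E}$ of bounded, uniformly norm continuous mappings $\R\to\mathcal{B}(\X)$, equipped with the supremum norm.

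\begin{definition}[Solutions to the Brockett-Wegner flow]
\label{def-sol}\mbox{}\newline
A solution for the pair $(\HH_0,\A)$ is a norm continuous family $(\U_t)_{t\geq0}$ of unitary operators with $\U_0=\one$ and the following properties:
\begin{enumerate}
\item[\emph{(i)}] For $t>0$, $\HH_t\doteq\U_t\HH_0\U_t^{\ast}=\A+\V_t$ with $\V_t\in\mathcal{B}(\X)$, and $\tau_s(\V_t)$ is smooth on $(0,\infty)\times\R$.
\item[\emph{(ii)}] For $t>0$, $\partial_t\U_t=[\A,\V_t]\U_t$ in norm.
\item[\emph{(iii)}] $\Vert\V_t\Vert=\mathcal{O}(t^{-\gamma})$ as $t\to0$, for some $\gamma\in[0,1/2)$.
\end{enumerate}
\end{definition}

\noindent As shown in Section \ref{sec-harmonic}, every solution satisfies, in norm,
\begin{equation}
\partial_t\V_t=-[\A+\V_t,[\A,\V_t]]=[\HH_t,[\HH_t,\A]]\ ,\qquad t>0\ . \label{eqV}
\end{equation}

\subsection{Global Well-Posedness}

\begin{assumption}[H\"{o}lder closeness of the two dynamics]
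\label{ass1}\mbox{}\newline
There are $m>0$ and $\beta\in(0,1]$ such that $\Vert\e^{is\HH_0}-\e^{is\A}\Vert\leq m|s|^{\beta}$ for all $s\in\R$.
\end{assumption}

\begin{theorem}[Global well-posedness]
\label{thm-exist}\mbox{}\newline
The pair $(\HH_0,\A)$ has a solution iff Assumption \ref{ass1} holds. The solution is then unique and has the following properties:
\begin{enumerate}
\item[\emph{(i)}] $\Vert\V_t\Vert=\mathcal{O}(t^{(\beta-1)/2})$ as $t\to0$. For $t>0$, $\max\sigma(\V_t)$ is nonincreasing and $\min\sigma(\V_t)$ is nondecreasing. The operators $[\A,\V_t]$, $[\A,[\A,\V_t]]$ and $\partial_t\V_t$ are bounded uniformly in $t\geq1$.
\item[\emph{(ii)}] If $\HH_0=\A+\V_0$ with $\V_0\in\mathcal{B}(\X)$, then $\Vert\V_t\Vert\leq\Vert\V_0\Vert$, and $\V_t\to\V_0$ strongly as $t\to0$.
\item[\emph{(iii)}] If a $C^{\ast}$-subalgebra $\mathcal{I}\subseteq\mathcal{B}(\X)$, unital or not, contains $\e^{is\A}\e^{-is\HH_0}-\one$ for all $s\in\R$, then it contains $\U_t-\one$ and $\V_t$ for all $t>0$.
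\item[\emph{(iv)}] $(\U_t^{\ast})_{t\geq0}$ is the solution for the exchanged pair $(\A,\HH_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop-global} and \ref{prop-necessary}.
\end{proof}

By Duhamel's formula, Assumption \ref{ass1} holds with $\beta=1$ for bounded perturbations. Buchholz and Roberts \cite{BR} showed that two dynamics which are close in norm for small times differ by a bounded perturbation, up to a unitary transformation. The flow thus provides a canonical such transformation.

\begin{remark}[Atoms and molecules]
\label{rem-coulomb}\mbox{}\newline
Let $\A=-\Delta$ on $L^2(\R^{3n})$, or on its antisymmetric subspace, and $\HH_0=\A+\V_0$, where $\V_0$ is a finite real linear combination of potentials $|x_j-x_k|^{-1}$, $j\neq k$, and $|x_j-R|^{-1}$, $R\in\R^3$. On $L^2(\R^3)$ one has $\int_{\R}\Vert|x|^{-1}\e^{ir\Delta}\varphi\Vert^2\dd r\leq C\Vert\varphi\Vert^2$, see \cite{KY}. Applying this in the relevant variable of each term, we get
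\begin{equation*}
\Vert(\e^{is\HH_0}-\e^{is\A})\varphi\Vert\leq\int_{-|s|}^{|s|}\Vert\V_0\e^{ir\A}\varphi\Vert\,\dd r\leq C|s|^{1/2}\Vert\varphi\Vert\ ,\qquad\varphi\in\mathcal{D}(\A)\ .
\end{equation*}
So the flow exists globally, and it turns the Coulomb potentials at once into a bounded interaction.
\end{remark}

\subsection{Diagonalization at Arbitrary Coupling}

For discrete spectrum, the flow does everything that is expected of it:

\begin{theorem}[Diagonalization -- discrete spectrum]
\label{thm-discrete}\mbox{}\newline
Under Assumption \ref{ass1}, let $\A$ be bounded from below with compact resolvent. Then, as $t\to\infty$, $\U_t$ converges strongly to a unitary operator $\U_{\infty}$, $\V_t$ converges strongly to a bounded operator $\V_{\infty}$ commuting with $\A$, and
\begin{equation*}
\U_{\infty}\HH_0\U_{\infty}^{\ast}=\A+\V_{\infty}\ .
\end{equation*}
On each eigenspace of $\A$, the convergence of $\U_t^{\ast}$ is exponentially fast.
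\end{theorem}

\begin{proof}
Being unitarily equivalent to $\A+\V_1$, the operator $\HH_0$ is also bounded from below with compact resolvent. Proposition \ref{prop-discrete} gives the strong convergence of $\V_t$ and $\U_t^{\ast}$. Applied to the exchanged pair (Theorem \ref{thm-exist} (iv)), it gives the strong convergence of $\U_t$. Hence, the limit is unitary, and one can let $t\to\infty$ in $\U_t(\HH_0+i\one)^{-1}\U_t^{\ast}=(\A+\V_t+i\one)^{-1}$.
\end{proof}

\begin{theorem}[Convergence -- relatively compact perturbations]
\label{thm-compact}\mbox{}\newline
Under Assumption \ref{ass1}, let $\A$ be bounded from below and $(\HH_0+i\one)^{-1}-(\A+i\one)^{-1}$ be compact.
\begin{enumerate}
\item[\emph{(i)}] On $\X_{\mathrm{d}}(\A)\oplus\X_{\mathrm{c}}(\A)$, $\V_t$ converges strongly, as $t\to\infty$, to a bounded operator which commutes with $\A$ and vanishes on $\X_{\mathrm{c}}(\A)$.
\item[\emph{(ii)}] For any $\psi\in\X_{\mathrm{c}}(\HH_0)$ and $f\in C_0(\R)$, $\lim_{t\to\infty}\U_t^{\ast}f(\A)\U_t\psi=f(\HH_0)\psi$.
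\end{enumerate}
\end{theorem}

\begin{proof}
For (i), combine Propositions \ref{prop-discrete} and \ref{prop-continuous}. Applied to the exchanged pair, (i) shows that $\U_t^{\ast}\A\U_t-\HH_0\to0$ strongly on $\X_{\mathrm{c}}(\HH_0)$. By Duhamel's formula, $\U_t^{\ast}\e^{is\A}\U_t\psi\to\e^{is\HH_0}\psi$ for every $s\in\R$. This implies (ii), because Fourier transforms of integrable functions are dense in $C_0(\R)$.
\end{proof}

For instance, let $\A=-\Delta$ on $L^2(\R^d)$ and let $\V_0$ be a bounded potential vanishing at infinity, or a Coulomb potential in $d=3$. Then $\HH_t\to-\Delta$ in the strong resolvent sense, whatever the strength and the range of the potential. Bound states are lost in this limit. Indeed, if $\psi$ is an eigenvector of $\HH_0$, then any nonzero weak limit point of $\U_t\psi$ would be an eigenvector of $-\Delta$. So $\U_t\psi\to0$ weakly, and $\U_t$ cannot have a unitary limit in the generality of Theorem \ref{thm-compact}.

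We now turn to the fermionic Fock space $\mathcal{F}$ over a separable Hilbert space $\mathfrak{h}$, with vacuum $\Psi$ and particle number operator $\mathrm{N}$. Let $\mathcal{A}\subseteq\mathcal{B}(\mathcal{F})$ be the $C^{\ast}$-algebra generated by the annihilation operators. It contains the polynomials of any degree in the fields, whether or not they conserve the particle number.

\begin{corollary}[Interacting fermionic fields]
\label{coro-fermions}\mbox{}\newline
Let $\Upsilon=\Upsilon^{\ast}$ act on $\mathfrak{h}$, $\A=d\Gamma(\Upsilon)$ and $\HH_0=\A+\V_0$ with $\V_0=\V_0^{\ast}\in\mathcal{A}$.
\begin{enumerate}
\item[\emph{(i)}] The flow has a unique global solution, and $\U_t,\V_t\in\mathcal{A}$ for all $t\geq0$.
\item[\emph{(ii)}] If $\Upsilon\geq\mu\one$ with $\mu>2\Vert\V_0\Vert$, then $\U_t^{\ast}\Psi$ converges exponentially to a ground state of $\HH_0$.
\item[\emph{(iii)}] If $\Upsilon$ is bounded from below with compact resolvent, then Theorem \ref{thm-discrete} applies for every $\V_0$. If, in addition, the eigenvalues of $\Upsilon$ are simple and rationally independent, then $\U_{\infty}\HH_0\U_{\infty}^{\ast}$ is a function of the occupation numbers. In particular, it commutes with $\mathrm{N}$.
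\end{enumerate}
\end{corollary}

\begin{proof}
The Dyson series shows that $\e^{is\A}\e^{-is\HH_0}\in\mathcal{A}$, so (i) follows from Theorem \ref{thm-exist}. In (ii), by the min-max principle, the spectrum of $\HH_0$ below $\mu-\Vert\V_0\Vert$ consists of one simple eigenvalue. By Proposition \ref{prop-discrete} with $a=0$, $\U_t^{\ast}\Psi$ converges exponentially and $\V_t\Psi\to E\Psi$ with $|E|\leq\Vert\V_0\Vert$. Since $\HH_0\U_t^{\ast}\Psi=\U_t^{\ast}\V_t\Psi$, the limit is an eigenvector with eigenvalue $E$. In (iii), the eigenvalues of $\A$ are the sums of eigenvalues of $\Upsilon$ over finite sets of modes. Only finitely many of them lie below any given bound, and they are distinct under the additional hypothesis.
\end{proof}

\noindent The additional hypothesis in (iii) can always be arranged, by moving a trace-class part of $\Upsilon$ into $\V_0$.

\subsection{Brockett-Wegner Flow and Harmonic Maps\label{sec-harmonic}}

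Given a solution in the sense of Definition \ref{def-sol}, define
\begin{equation}
g(t,s)\doteq\e^{is\A}\U_t\e^{-is\HH_0}\qquad\text{and}\qquad v(t,s)\doteq\tau_s(\V_t)\ . \label{def-g}
\end{equation}
Since $g(t,s)=\e^{is\A}\e^{-is\HH_t}\U_t$, Definition \ref{def-sol} (i)--(ii) yields, for $t>0$,
\begin{equation}
g'=-ivg\qquad\text{and}\qquad\partial_tg=-iv'g\ . \label{first-order}
\end{equation}
Thus $g$ is smooth and $g''=-iv'g-v^2g$, so that
\begin{equation}
\partial_tg=g''-g'g^{-1}g'\ ,\qquad\text{where}\quad-g'g^{-1}g'=v^2g\ . \label{HM}
\end{equation}
This is the harmonic map heat flow for curves in the unitary group. Its initial value is $g_0(s)\doteq\e^{is\A}\e^{-is\HH_0}$, and Assumption \ref{ass1} says exactly that $g_0$ is H\"{o}lder continuous. Conversely, for any smooth unitary solution $g$ to (\ref{HM}), the function $v\doteq ig'g^{\ast}$ is self-adjoint and satisfies (\ref{first-order}).

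To such a solution we attach two linear operators, both of which commute with taking adjoints:
\begin{equation}
\mathcal{J}Y\doteq Y''+i[v,Y']\qquad\text{and}\qquad\mathcal{P}Y\doteq\mathcal{J}Y+vYv\ . \label{JP}
\end{equation}
The equation $\partial_tY=\mathcal{J}Y$ is the linearization of the flow. It does not preserve positivity in general. We will see that $\partial_tY=\mathcal{P}Y$ does, and that it dominates the first equation. This is useful because both equations have many explicit solutions:

\begin{lemma}[Explicit solutions]
\label{lem-explicit}\mbox{}\newline
Let $g$ be a smooth unitary solution to (\ref{HM}) and $Z\in\mathcal{B}(\X)$. Then $v$, $Z$ and $gZg^{\ast}$ solve $\partial_tY=\mathcal{J}Y$, while $gZ$ and $\re(gZ)$ solve $\partial_tY=\mathcal{P}Y$.
\end{lemma}

\begin{proof}
By (\ref{first-order}), $\partial_tg'=(-i\partial_tv-vv')g$ and $(\partial_tg)'=(-iv''-v'v)g$. Hence, $\partial_tv=\mathcal{J}v$. For $Y=gZg^{\ast}$, one has $Y'=-i[v,Y]$ and so $\mathcal{J}Y=-i[v',Y]=\partial_tY$. For $Y=gZ$, one has $Y'=-ivY$. Therefore, $i[v,Y']=v^2Y-vYv$ and $\mathcal{P}Y=Y''+v^2Y=\partial_tY$.
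\end{proof}

\noindent For the function (\ref{def-g}), the equation $\partial_tv=\mathcal{J}v$ at $s=0$ is (\ref{eqV}).

\subsection{Rigorous Analysis of the Flow\label{sec-tech1}}

Let $\mathsf{G}_t$ be the convolution in $s$ with the heat kernel $(4\pi t)^{-1/2}\e^{-s^2/4t}$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsubsection{Local Solutions}

\begin{lemma}[Local well-posedness of the heat flow]
\label{lem-local}\mbox{}\newline
Let $g_0\in\mathcal{E}$ be unitary with $\Vert g_0(s)-g_0(r)\Vert\leq m|s-r|^{\beta}$ for all $r,s\in\R$. For some $T>0$, there is a unique invertible $g\in C([0,T];\mathcal{E})$ that is smooth on $(0,T]\times\R$, solves (\ref{HM}), and satisfies $g(0)=g_0$ and $\Vert g'(t)\Vert=\mathcal{O}(t^{(\beta-1)/2})$. It is unitary. If $g_0-\one$ takes values in a $C^{\ast}$-subalgebra $\mathcal{I}$, then so does $g-\one$. If $\beta=1$, one can take $T=c_0m^{-2}$, and
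\begin{equation}
\Vert\partial_s^kg(t)\Vert\leq C_k\,m\,t^{(1-k)/2}\ ,\qquad k\in\mathbb{N},\ t\in(0,c_0m^{-2}]\ , \label{smoothing}
\end{equation}
with universal constants $c_0\in(0,1]$ and $C_k$.
\end{lemma}

\begin{proof}
We follow the usual scheme for semilinear heat equations \cite{Henry}.

\step{1} With $\mathsf{N}(g)\doteq-g'g^{-1}g'$, we solve
\begin{equation}
g(t)=\mathsf{G}_tg_0+\int_0^t\mathsf{G}_{t-r}\mathsf{N}(g(r))\,\dd r\ . \label{duhamel}
\end{equation}
Consider functions $g\in C([0,T];\mathcal{E})$ with $g'\in C((0,T];\mathcal{E})$ and the norm
\begin{equation*}
\Vert g\Vert_T\doteq\sup_{t}\Vert g(t)\Vert+\sup_{t}t^{(1-\beta)/2}\Vert g'(t)\Vert\ .
\end{equation*}
Let $\mathsf{B}$ be the closed set on which $\Vert g(t)-g_0\Vert\leq1/2$ and $t^{(1-\beta)/2}\Vert g'(t)\Vert\leq M$. For $g,\tilde{g}\in\mathsf{B}$, we have $\Vert g^{-1}\Vert\leq2$ and hence
\begin{equation*}
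\Vert\mathsf{N}(g(r))\Vert\leq2M^2r^{\beta-1}\ ,\qquad\Vert\mathsf{N}(g(r))-\mathsf{N}(\tilde{g}(r))\Vert\leq4(M+M^2)r^{\beta-1}\Vert g-\tilde{g}\Vert_T\ .
\end{equation*}
Since $\Vert\partial_s\mathsf{G}_t\Vert\leq Ct^{-1/2}$, a source term bounded by $r^{\beta-1}$ contributes at most $CT^{\beta/2}$ to the norm $\Vert\cdot\Vert_T$ of (\ref{duhamel}), for $T\leq1$. Moreover, $\Vert\mathsf{G}_tg_0-g_0\Vert\leq Cmt^{\beta/2}$ and $\Vert\partial_s\mathsf{G}_tg_0\Vert\leq Cmt^{(\beta-1)/2}$. So, for any large $M$ and then small $T$, (\ref{duhamel}) defines a contraction of $\mathsf{B}$. The iteration starting at $\mathsf{G}_tg_0$ preserves the property that $g-\one$ takes values in $\mathcal{I}$, because $\mathbb{C}\one+\mathcal{I}$ is closed under inverses.

\step{2} Let $\beta=1$. Rescaling $(t,s)$, we may assume $m=1$. Step 1 then gives $c_0$ and (\ref{smoothing}) for $k=1$. Suppose that (\ref{smoothing}) holds up to order $k$, fix $t\leq c_0$ and let $z$ be a difference quotient in $s$ of $\partial_s^{k-1}g$. On $[t/2,t]$, $z$ solves the integral form of a heat equation with source bounded by $C\Vert z'\Vert+Ct^{-k/2}$, and $\Vert z(t/2)\Vert\leq Ct^{(1-k)/2}$. The singular Gronwall inequality \cite[Section 7.1]{Henry} gives $\Vert z'(t)\Vert\leq Ct^{-k/2}$, uniformly in the step of the quotient. Thus $\partial_s^kg$ and $\partial_s^{k-1}\mathsf{N}(g)$ are Lipschitz in $s$. As $\Vert\partial_s^2\mathsf{G}_rF\Vert\leq Cr^{-1/2}\mathrm{Lip}(F)$, Duhamel's formula shows that $\partial_s^{k+1}g$ exists in norm, and it obeys (\ref{smoothing}). Time derivatives are obtained from the equation. For $\beta<1$, smoothness follows by restarting at a positive time, where $g$ is Lipschitz. (The estimates only need bounds on $g$, $g^{-1}$ and $g'$.)

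\step{3} Any solution in the class of the lemma satisfies (\ref{duhamel}) and belongs to $\mathsf{B}$ for large $M$ and small $T$. Two solutions therefore agree for short times and, by restarting, on their common interval of existence. A direct computation shows that (\ref{HM}) is invariant under $g\mapsto g^{\ast}$ and under $g\mapsto g^{-1}$. Hence, $(g^{\ast})^{-1}$ is a solution with the same initial value, and $g$ is unitary.
\end{proof}

\subsubsection{Maximum Principle and Global Solutions}

\begin{lemma}[Maximum principle]
\label{lem-max}\mbox{}\newline
Let $v$, $K$, $Y_1$ and $Y_2$ be smooth and self-adjoint on $[t_0,t_1]\times\R$. Assume that, for $j=1,2$, $Y_j(t_0)\geq0$ and
\begin{equation}
\partial_tY_j\geq\mathcal{J}Y_j+\tfrac{1}{2}v(Y_1+Y_2)v+\{K,Y_j\}\ . \label{super}
\end{equation}
Then $Y_1,Y_2\geq0$ on $[t_0,t_1]\times\R$.
\end{lemma}

\begin{proof}
Add $\varrho\,\e^{L(t-t_0)}\one$ to both $Y_1$ and $Y_2$, where $\varrho>0$ and $L\doteq1+\sup(\Vert v\Vert^2+2\Vert K\Vert)$. As $\varrho$ is arbitrary, we may thus assume that $Y_j(t_0)\geq\varrho\one$ and that (\ref{super}) holds with an extra term $\varrho\one$ on the right-hand side.

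Suppose that there is a first time $t_{\ast}$ at which one of the two functions, say $Y_1$, is not invertible in $\mathcal{E}$. At this time $Y_1,Y_2\geq0$, and there is a state $\omega$ on $\mathcal{E}$ with $\omega(Y_1)=0$. Then $\omega(\partial_tY_1)\leq0$. By the Cauchy-Schwarz inequality, $\omega(ZY_1)=\omega(Y_1Z)=0$ for all $Z\in\mathcal{E}$.

The derivation $\nabla\doteq\partial_s+\frac{i}{2}[v(t_{\ast}),\cdot]$ is an inner perturbation of the generator of translations. So it generates a group of $\ast$--automorphisms of $\mathcal{E}$. The nonnegative function $r\mapsto\omega(\e^{r\nabla}Y_1)$ vanishes at $r=0$, whence $\omega(\nabla^2Y_1)\geq0$. Since
\begin{equation*}
\nabla^2Y=\mathcal{J}Y+\tfrac{1}{2}vYv+\tfrac{i}{2}[v',Y]-\tfrac{1}{4}\{v^2,Y\}\ ,
\end{equation*}
we obtain $\omega(\partial_tY_1)\geq\omega(\nabla^2Y_1)+\frac{1}{2}\omega(vY_2v)+\varrho>0$, which is a contradiction.
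\end{proof}

\begin{proposition}[Global solutions]
\label{prop-global}\mbox{}\newline
Under Assumption \ref{ass1}, there is a unique solution for $(\HH_0,\A)$, and it has Properties (i)--(iv) of Theorem \ref{thm-exist}.
\end{proposition}

\begin{proof}
Let $g$ be given by Lemma \ref{lem-local} for $g_0(s)=\e^{is\A}\e^{-is\HH_0}$, and set $v\doteq ig'g^{\ast}$.

\step{1} For $M\in\R$, the function $Y\doteq M\one\mp v$ solves $\partial_tY=\mathcal{J}Y$ and commutes with $v$. So (\ref{super}) holds with $Y_1=Y_2=Y$ and $K=-v^2/2$. By Lemma \ref{lem-max}, any bound $\pm v\leq M\one$ that is valid at some positive time remains valid later. In particular, $\Vert g'(t)\Vert=\Vert v(t)\Vert$ is nonincreasing. We can thus apply Lemma \ref{lem-local} with $\beta=1$ repeatedly, with a fixed time step. This extends $g$ to all times. By (\ref{smoothing}), all derivatives of $g$ are bounded uniformly in $t\geq1$.

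\step{2} For each $r\in\R$, the functions $g(t,s+r)$ and $\e^{ir\A}g(t,s)\e^{-ir\HH_0}$ solve (\ref{HM}) with the same initial value, so they agree. Hence, (\ref{def-g}) holds with $\U_t\doteq g(t,0)$ and $\V_t\doteq v(t,0)$. Differentiating $\U_t\e^{-is\HH_0}\U_t^{\ast}=\e^{-is\A}g(t,s)\U_t^{\ast}$ at $s=0$, we see that $\U_t\HH_0\U_t^{\ast}=\A+\V_t$ for $t>0$, with equality of domains. The second equation of (\ref{first-order}) at $s=0$ is $\partial_t\U_t=[\A,\V_t]\U_t$. So $(\U_t)_{t\geq0}$ is a solution, and (i) and (iii) hold.

\step{3} Any other solution gives, through (\ref{def-g}), a solution to (\ref{HM}) in the class of Lemma \ref{lem-local}, possibly for a smaller $\beta$. This proves uniqueness. Property (iv) follows because $g^{\ast}$ solves (\ref{HM}). If $\HH_0=\A+\V_0$ with bounded $\V_0$, then (\ref{duhamel}) with $\beta=1$ gives
\begin{equation*}
\V_t\U_t=ig'(t,0)=\int_{\R}(4\pi t)^{-1/2}\e^{-s^2/4t}\,\e^{is\A}\V_0\e^{-is\HH_0}\,\dd s+\mathcal{O}(t^{1/2})\ ,
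\end{equation*}
with a strong integral and an error term in norm. Together with Step 1, this proves (ii).
\end{proof}

\begin{proposition}[Necessity of the H\"{o}lder condition]
\label{prop-necessary}\mbox{}\newline
If $(\HH_0,\A)$ has a solution, then Assumption \ref{ass1} holds with $\beta=1-2\gamma$.
\end{proposition}

\begin{proof}
For small $t$, apply (\ref{smoothing}) to the function (\ref{def-g}), restarted at time $t/2$ with $m=Ct^{-\gamma}$. This is possible since $\gamma<1/2$. It gives $\Vert\partial_t\U_t\Vert\leq Ct^{-\gamma-1/2}$ and so $\Vert\U_t-\one\Vert\leq Ct^{1/2-\gamma}$. Now take $t=s^2$ in the inequality $\Vert\e^{is\HH_0}-\e^{is\A}\Vert\leq2\Vert\U_t-\one\Vert+|s|\,\Vert\V_t\Vert$. For $s$ away from zero, the required bound is trivial.
\end{proof}

\subsubsection{Asymptotics on the Discrete Spectrum}

The first step below is the classical monotonicity of partial traces, familiar from \cite{Brockett,DLT,BB1}. The second step turns it into a rate by means of Temple's inequality.

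\begin{proposition}[Eigenvalues below the essential spectrum]
\label{prop-discrete}\mbox{}\newline
Under Assumption \ref{ass1}, let $\A$ be bounded from below and let $a<\Sigma(\A)$ be an eigenvalue, with eigenprojection $\Pi_a$.
\begin{enumerate}
\item[\emph{(i)}] As $t\to\infty$, $\Pi_a\V_t\Pi_a$ converges and $(\one-\Pi_a)\V_t\Pi_a\to0$, both in norm.
\item[\emph{(ii)}] If $a+\lim_{t\to\infty}\Vert\V_t\Vert<\Sigma(\HH_0)$, then $\U_t^{\ast}\Pi_a$ converges exponentially in norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\geq1$. For an eigenvalue $b\leq a$ of $\A$, define
\begin{equation*}
P_b\doteq\sum_{b'\leq b}\Pi_{b'}\ ,\qquad E_b(t)\doteq\tr(P_b\HH_tP_b)\ ,\qquad x_b(t)\doteq\Vert(\one-P_b)\V_tP_b\Vert_2\ .
\end{equation*}
The projection $P_b$ has finite rank. By Theorem \ref{thm-exist} (i), $E_b$ is bounded and $x_b$ is Lipschitz.

\step{1} Equation (\ref{eqV}) gives
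\begin{equation}
\partial_t(\Pi_b\V_t\Pi_b)=-2\Pi_b\V_t(\A-b\one)\V_t\Pi_b\ . \label{block}
\end{equation}
Take traces and sum over the eigenvalues $b'\leq b$. The terms coupling two eigenspaces inside the range of $P_b$ cancel, so that
\begin{equation}
-\partial_tE_b=2\sum_{b'\leq b}\Vert\,|\A-b'\one|^{1/2}(\one-P_b)\V_t\Pi_{b'}\Vert_2^2\geq c\,x_b^2\ . \label{dissip}
\end{equation}
Thus $|\partial_tE_b|$ and $x_b^2$ are integrable, and $x_b\to0$. Let $a'$ be the eigenvalue preceding $a$, with $x_{a'}\doteq0$ if there is none. Then
\begin{equation}
\Vert(\one-\Pi_a)\V_t\Pi_a\Vert\leq x_a+x_{a'}\ ,\qquad\Vert\partial_t(\Pi_a\V_t\Pi_a)\Vert\leq|\partial_tE_a|+Cx_{a'}^2\ , \label{offdiag}
\end{equation}
by (\ref{block})--(\ref{dissip}). This proves (i).

\step{2} Under the hypothesis of (ii), the eigenvalues of $P_b\HH_tP_b$ on the range of $P_b$ stay below some $\Lambda<\Sigma(\HH_0)$ for large $t$. Let $\mu$ be one of them, with unit eigenvector $\varphi$. Then $\Vert(\HH_t-\mu\one)\varphi\Vert\leq x_b$. Either $\mu\in\sigma(\HH_0)$, or $\mu$ lies in a bounded gap $(\lambda,\lambda')$ of $\sigma(\HH_0)=\sigma(\HH_t)$. In the second case,
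\begin{equation*}
0\leq\langle(\HH_t-\lambda\one)\varphi,(\HH_t-\lambda'\one)\varphi\rangle\leq x_b^2-(\mu-\lambda)(\lambda'-\mu)\ .
\end{equation*}
Only finitely many eigenvalues and gaps meet $(-\infty,\Lambda]$. Summing over $\mu$, we find a finite, time-independent set $\mathsf{E}\subseteq\R$ such that
\begin{equation*}
\mathrm{dist}(E_b(t),\mathsf{E})\leq Cx_b(t)^2\leq-C\partial_tE_b(t)\ .
\end{equation*}
Hence, $E_b(\infty)\in\mathsf{E}$, and for large $t$ the left-hand side equals $E_b(t)-E_b(\infty)$. This difference therefore decays exponentially. So does $\int_t^{\infty}x_b^2$, by (\ref{dissip}), and so does $x_b$, being Lipschitz.

\step{3} For a unit vector $\varphi$ in the range of $\Pi_a$, we have $\partial_t\U_t^{\ast}\varphi=-\U_t^{\ast}(\A-a\one)\V_t\varphi$ and
\begin{equation*}
\Vert(\A-a\one)\V_t\varphi\Vert^2\leq\Vert(\one-\Pi_a)\V_t\varphi\Vert\,\Vert[\A,[\A,\V_t]]\varphi\Vert\leq C(x_a+x_{a'})\ ,
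\end{equation*}
by (\ref{offdiag}) and Theorem \ref{thm-exist} (i). Assertion (ii) follows from Step 2.
\end{proof}

\subsubsection{Asymptotics on the Continuous Spectrum}

Partial traces are not available on the continuous subspace. Instead, we use the negative eigenvalues of the auxiliary operators $\varepsilon\A\pm\V_t$ as Lyapunov functions.

\begin{proposition}[Vanishing of the interaction in the continuum]
\label{prop-continuous}\mbox{}\newline
Under the hypotheses of Theorem \ref{thm-compact}, $\V_t\varphi\to0$ as $t\to\infty$ for every $\varphi\in\X_{\mathrm{c}}(\A)$.
\end{proposition}

\begin{proof}
There is nothing to prove if $\Sigma(\A)=\infty$. Otherwise, we add the same constant to $\A$ and $\HH_0$ to get $\Sigma(\A)=0$.

\step{1} Let $\mathcal{I}$ be the $C^{\ast}$-algebra of all $X\in\mathcal{B}(\X)$ such that $Xf(\A)$ and $f(\A)X$ are compact for every $f\in C_0(\R)$. By the Stone-Weierstrass theorem, $f(\HH_0)-f(\A)$ is compact for all such $f$. Using this for $f(x)$ and $\e^{\pm isx}f(x)$, we find that $\e^{is\A}\e^{-is\HH_0}-\one\in\mathcal{I}$. So $\V_t\in\mathcal{I}$ for $t>0$, by Theorem \ref{thm-exist} (iii).

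Fix $\varepsilon\in(0,1/2)$. For $Y=Y^{\ast}\in\mathcal{I}$, let $K(Y)\geq0$ be the negative part of $\varepsilon(\A+\one)+Y$. It has finite rank by Weyl's theorem. Set $F(Y)\doteq\frac{1}{2}\Vert K(Y)\Vert_2^2$. For any other $\tilde{Y}=\tilde{Y}^{\ast}\in\mathcal{I}$, the operator $\varepsilon(\A+\one)+\tilde{Y}+K(\tilde{Y})$ is nonnegative. Taking its trace against $K(Y)$ and rearranging, we get
\begin{equation}
F(\tilde{Y})-F(Y)+\tr\big(K(Y)(\tilde{Y}-Y)\big)\geq\tfrac{1}{2}\Vert K(\tilde{Y})-K(Y)\Vert_2^2\ . \label{convex}
\end{equation}

\step{2} For either sign and $t\geq1$, let
\begin{equation*}
Y_t\doteq\pm\V_t\ ,\qquad K_{\pm}(t)\doteq K(Y_t)\ ,\qquad d_{\pm}(t)\doteq-\tr\big(K_{\pm}(t)[\A,[\A,Y_t]]\big)\ .
\end{equation*}
The family $K_{\pm}$ is norm continuous with locally bounded rank. Hence, (\ref{convex}), used in both directions, shows that $\partial_tF(Y_t)=-\tr(K_{\pm}\partial_tY_t)$. By (\ref{eqV}), $\partial_tY_t=-[\HH_t,[\A,Y_t]]$. Moreover, $\HH_t=(1\mp\varepsilon)\A\pm(\varepsilon\A+Y_t)$, and $K_{\pm}$ commutes with $\varepsilon\A+Y_t$. Therefore,
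\begin{equation}
\partial_tF(Y_t)=-(1\mp\varepsilon)\,d_{\pm}(t)\ . \label{lyap}
\end{equation}
Next, add the inequalities (\ref{convex}) for $Y=Y_t$ and $\tilde{Y}=\tau_s(Y_t),\tau_{-s}(Y_t)$. As $K\circ\tau_s=\tau_s\circ K$, this gives $\Vert\tau_s(K_{\pm})-K_{\pm}\Vert_2^2\leq s^2d_{\pm}+o(s^2)$ as $s\to0$. The norm on the left-hand side is subadditive in $s$, so in fact
\begin{equation}
\Vert\tau_s(K_{\pm})-K_{\pm}\Vert_2^2\leq s^2d_{\pm}\ ,\qquad s\in\R\ . \label{almost}
\end{equation}
In particular, $d_{\pm}\geq0$. By (\ref{lyap}), $d_{\pm}$ is integrable and $\Vert K_{\pm}\Vert_2$ is bounded on $[1,\infty)$.

\step{3} It suffices to consider a unit vector $\varphi\in\X_{\mathrm{c}}(\A)\cap\mathcal{D}(\A)$. Choose $t_n\to\infty$ along which $\Vert\V_t\varphi\Vert$ tends to its limit superior. Since $\V_t$ is Lipschitz and $d_{\pm}$ are integrable, we can move the $t_n$ by amounts tending to zero so that $d_{\pm}(t_n)\to0$. By (\ref{almost}), for any $L>0$,
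\begin{equation*}
\langle\varphi,K_{\pm}\varphi\rangle\leq L\sqrt{d_{\pm}}+\Vert K_{\pm}\Vert_2\Big(\frac{1}{L^2}\int_0^L\!\!\int_0^L|\langle\varphi,\e^{i(s-r)\A}\varphi\rangle|^2\,\dd r\,\dd s\Big)^{1/2}\ .
\end{equation*}
By Wiener's theorem, the last factor tends to zero as $L\to\infty$. Hence, $\langle\varphi,K_{\pm}(t_n)\varphi\rangle\to0$.

By definition of $K_{\pm}$, we have $-R\leq\V_t\leq R$ on $\mathcal{D}(\A)$, where $R\doteq\varepsilon(\A+\one)+K_++K_-$. The Cauchy-Schwarz inequality for $R\pm\V_t$ then gives, with $\chi\doteq\V_t\varphi$,
\begin{equation*}
\Vert\V_t\varphi\Vert^4=|\langle\chi,\V_t\varphi\rangle|^2\leq\langle\chi,R\chi\rangle\,\langle\varphi,R\varphi\rangle\ .
\end{equation*}
By Theorem \ref{thm-exist} (i), $\Vert\chi\Vert$, $\Vert\A\chi\Vert$ and $\Vert K_{\pm}\Vert$ are bounded uniformly in $t\geq1$ and in $\varepsilon$. So $\limsup_{t\to\infty}\Vert\V_t\varphi\Vert^4\leq C\varepsilon$, and we let $\varepsilon\to0$.
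\end{proof}

\subsection{Appendix: An Ill-Posed Flow\label{sec-appendix}}

The flow is parabolic because $\HH_0$ is close to $\A$. Bounds on commutators cannot replace this property.

\begin{proposition}[Non-existence for a smooth projection]
\mbox{}\newline
On $L^2(\R;\mathbb{C}^2)$, let $\A=-i\partial_x$ and let $\HH_0$ be the multiplication by the orthogonal projection onto $\mathbb{C}(1,b(x))$, where $0\neq b\in C_{\mathrm{c}}^{\infty}(\R)$. All iterated commutators of $\HH_0$ with $\A$ are bounded. Yet, for any $T>0$, there is no norm continuous family of orthogonal projections $(\HH_t)_{t\in[0,T]}$ such that $p(t,s)\doteq\tau_s(\HH_t)$ is $C^1$ in norm for $t\in(0,T)$ and $\partial_t\HH_t=[\HH_t,[\HH_t,\A]]$.
\end{proposition}

\begin{proof}
The equation reads $\partial_tp=i[p,p']$. It implies that $(\one-p)(\bar{\partial}p)p=0$ with $\bar{\partial}\doteq\partial_t+i\partial_s$. For small $t$, the range of $p(t,s)$ is the graph of a bounded operator $X(t,s)$ on $L^2(\R)$, which has the same regularity as $p$. Apply $(\one-p)\bar{\partial}$ to the identity $p(\varphi,X\varphi)=(\varphi,X\varphi)$. We find that $(0,\bar{\partial}X\varphi)$ belongs to the graph, so $\bar{\partial}X=0$.

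For compactly supported $\varphi$, the function $\langle\varphi,X\varphi\rangle$ is thus holomorphic in $t+is$ and continuous up to $t=0$. Its boundary value $\int b(x+s)|\varphi(x)|^2\dd x$ vanishes for large $|s|$, and hence identically. This forces $b=0$.
\end{proof}

\section{Brockett-Wegner Flow and Scattering Theory\label{sec-scatt}}

\subsection{Limit of the Unitary Flow}

The wave operators are the strong limits
\begin{equation}
\W_{\pm}\doteq\lim_{s\to\pm\infty}\e^{is\HH_0}\e^{-is\A}\ , \label{wave}
\end{equation}
wherever they exist. In the picture of Section \ref{sec-harmonic}, $\W_-^{\ast}$ and $\W_+^{\ast}$ are the two ends of the initial curve $g_0$. The heat flow should straighten this curve into a geodesic, and $\U_t=g(t,0)$ should tend to its midpoint. There are two difficulties. The unitary group is positively curved, so long geodesics are unstable. Moreover, the limits (\ref{wave}) are only strong limits, while our estimates are in norm. The following assumption deals with the first difficulty.

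\begin{assumption}[Accretive intertwiner]
\label{ass2}\mbox{}\newline
There is $\W\in\mathcal{B}(\X)$ with $\re\W\geq\one$ and $\e^{is\HH_0}\W=\W\e^{is\A}$ for all $s\in\R$. We set $\kappa\doteq\Vert\W\Vert\geq1$.
\end{assumption}

\noindent The operator $\W$ need not be unitary, so any intertwiner with $\re\W\geq\epsilon\one$, $\epsilon>0$, can be used after rescaling.

\begin{theorem}[Convergence to the midpoint of the wave operators]
\label{thm-scatt}\mbox{}\newline
Under Assumptions \ref{ass1} and \ref{ass2}, the following assertions hold:
\begin{enumerate}
\item[\emph{(i)}] For all $t>0$, $\Vert\HH_t-\A\Vert\leq\sqrt{\kappa(\kappa-1)/t}$.
\item[\emph{(ii)}] Let $\X_0\subseteq\X$ be a closed subspace on which $\W_+$ and $\W_-$ exist and have the same range. Then $\mathrm{S}\doteq\W_+^{\ast}\W_-=\e^{2i\Theta}$ for a unique self-adjoint operator $\Theta$ on $\X_0$ with $\Vert\Theta\Vert<\pi/2$. For all $\varphi\in\X_0$,
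\begin{equation}
\lim_{t\to\infty}\U_t^{\ast}\varphi=\W_+\e^{i\Theta}\varphi\qquad\text{and}\qquad\lim_{t\to\infty}\sqrt{\pi t}\,\V_t\varphi=-\Theta\varphi\ . \label{limits}
\end{equation}
\item[\emph{(iii)}] If $\W_+$ and $\W_-$ exist on all of $\X$, then they are unitary. In this case $\U_t$ converges strongly to the unitary operator $\U_{\infty}\doteq\e^{-i\Theta}\W_+^{\ast}$, and $\U_{\infty}\HH_0\U_{\infty}^{\ast}=\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is part of Proposition \ref{prop-decay}. For (ii) and (iii), combine Lemma \ref{lem-S} with Proposition \ref{prop-profile}. The last equality holds because $\W_{\pm}$ intertwine $\A$ and $\HH_0$, so that $\Theta$ commutes with $\A$.
\end{proof}

Since $\W_++\W_-=2\W_+\e^{i\Theta}\cos\Theta$, the limit of $\U_t^{\ast}$ is the isometric factor in the polar decomposition of $\W_++\W_-$. In physical terms, the flow selects the standing waves rather than the incoming or outgoing ones. No rate of convergence in (\ref{wave}), no trace-class condition and no regularity of $\mathrm{S}$ is assumed.

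\subsection{Examples\label{sec-examples}}

\paragraph{Interacting fermions in the continuum.} Let $\A=-\Delta$ on $\wedge^nL^2(\R^d)$ with $d\geq3$, and
\begin{equation*}
\HH_0=\A+\lambda\sum_{1\leq j<k\leq n}w(x_j-x_k)\ ,
\end{equation*}
where $w$ is real, even, bounded and integrable. Iorio and O'Carroll \cite{IO} verified in this case the hypotheses of Kato's theory of smooth perturbations \cite{Kato}. Consequently, for small real $\lambda$ the wave operators exist on the whole space, and $\Vert\W_{\pm}-\one\Vert\to0$ as $\lambda\to0$. So Theorem \ref{thm-scatt} (iii) applies for $|\lambda|<\lambda_0(n,w)$, with $\W$ being a multiple of $\W_+$.

\paragraph{Quadratic Hamiltonians.} In Araki's formalism, reviewed in \cite{BM}, a fermionic quadratic Hamiltonian is encoded by a self-adjoint operator on $\mathfrak{h}\oplus\mathfrak{h}$ that anticommutes with an antiunitary involution $\mathfrak{A}$. If $\HH_0$ and $\A$ are two such operators, then $g_0$ commutes with $\mathfrak{A}$. By uniqueness in Lemma \ref{lem-local}, so does $g$. Hence, the $\U_t$ are Bogoliubov transformations. In the situation of Theorem \ref{thm-scatt} (iii), the associated automorphisms of the CAR algebra converge pointwise in norm, and the limit conjugates the perturbed dynamics to the free one. No spectral gap is required. We make no claim about implementability on the Fock space.

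\paragraph{Separable interactions.} Let $\A$ be the multiplication by $E$ on $L^2(\R)$ and $\V_0=\lambda|\chi\rangle\langle\chi|$, where $\lambda\in\R$ and $\chi$ is a real Schwartz function without zeros. The wave operators exist, and $\mathrm{S}$ is the multiplication by $\overline{D}/D$, where
\begin{equation*}
D(E)\doteq1+\lambda\int_{\R}\frac{\chi(q)^2}{q-E-i0}\,\dd q\ .
\end{equation*}
Define a bounded operator by
\begin{equation*}
(\W\varphi)(E)\doteq\re D(E)\,\varphi(E)+\lambda\chi(E)\ \mathrm{p.v.}\!\int_{\R}\frac{\chi(q)\varphi(q)}{q-E}\,\dd q\ .
\end{equation*}
One checks that $[\A,\W]=-\V_0$ and $\W^{\ast}\chi=\chi$. Hence, $\V_0\W=\V_0$ and $\HH_0\W=\W\A$. The second term of $\W$ is skew-adjoint, so $\re\W$ is the multiplication by $\re D$. This continuous function tends to $1$ at infinity, and it vanishes exactly where $\overline{D}/D=-1$. In view of Theorem \ref{thm-scatt} (ii), Assumption \ref{ass2} is here \emph{equivalent} to $-1\notin\sigma(\mathrm{S})$.

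\paragraph{Optimality.} Let $\A=-i\partial_x$ on $L^2(\R)$ and let $\V_0$ be the multiplication by a bounded, integrable function $w\geq0$ with integral $2b\in(0,2\pi)$. Then (\ref{eqV}) is the scalar heat equation, and $\sqrt{\pi t}\,\V_t\to b\one$ strongly. So the rate in Theorem \ref{thm-scatt} (i) is optimal. Here $\mathrm{S}=\e^{-2ib}\one$, and the unitary intertwiner $\exp(ib-i\int_{-\infty}^xw)$ has real part at least $\cos b$. For $b$ slightly larger than $\pi/2$, this real part is almost nonnegative, but $\Theta=(\pi-b)\one$ and (\ref{limits}) fails. Thus the threshold of positivity in Assumption \ref{ass2} cannot be lowered.

\subsection{Technical Results\label{sec-tech2}}

Assumptions \ref{ass1} and \ref{ass2} are in force, $g$ and $v$ are given by (\ref{def-g}), and the constants $C,c$ now depend only on $\kappa$. By Lemma \ref{lem-explicit}, the function
\begin{equation*}
B\doteq\re(g\W)
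\end{equation*}
solves $\partial_tB=\mathcal{P}B$. Since $\mathcal{P}\one=v^2$, we have
\begin{equation}
(\partial_t-\mathcal{P})(B-r\one)=rv^2\ ,\qquad r\in\R\ . \label{barrier}
\end{equation}

\begin{proposition}[Invariance of accretivity and decay in norm]
\label{prop-decay}\mbox{}\newline
For all $t>0$, one has $\one\leq B(t)\leq\kappa\one$, $\Vert v(t)\Vert\leq\sqrt{\kappa(\kappa-1)/t}$ and $\Vert g''(t)\Vert\leq C/t$.
\end{proposition}

\begin{proof}
Clearly $B\leq\kappa\one$, and $B(0,s)=\tau_s(\re\W)\geq\one$. For small $t_0>0$, we thus have $B(t_0)\geq r\one$ with $r\doteq1-\kappa\Vert\U_{t_0}-\one\Vert>0$. By (\ref{barrier}) and Lemma \ref{lem-max} with $Y_1=Y_2=B-r\one$ and $K=0$, this bound persists. Letting $t_0\to0$ gives $B\geq\one$.

Next, for $\lambda,t_0>0$, define
\begin{equation*}
X\doteq\frac{\lambda}{2}(t-t_0)B+\frac{1}{2\lambda}(B-\one)\ ,\qquad Y_{1,2}\doteq X\pm(t-t_0)v\ .
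\end{equation*}
Then $Y_j(t_0)\geq0$. By (\ref{barrier}) and $\partial_tv=\mathcal{J}v$,
\begin{equation*}
\partial_tY_j-\mathcal{J}Y_j-\tfrac{1}{2}v(Y_1+Y_2)v=\frac{\lambda}{2}B+\frac{1}{2\lambda}v^2\pm v\geq\frac{1}{2\lambda}(v\pm\lambda\one)^2\geq0\ .
\end{equation*}
Lemma \ref{lem-max} yields $2(t-t_0)\Vert v(t)\Vert\leq\lambda\kappa(t-t_0)+(\kappa-1)/\lambda$. Let $t_0\to0$ and optimize over $\lambda$.

Finally, apply (\ref{smoothing}) with $m\doteq\kappa\sqrt{2/t}$ to the solution restarted at time $t-c_0m^{-2}\geq t/2$.
\end{proof}

The next lemma bounds solutions of the two linear equations by solutions of the scalar heat equation, uniformly in time. It plays the role of Kendall's convexity estimate \cite{Kendall}.

\begin{lemma}[Domination by the scalar heat equation]
\label{lem-dom}\mbox{}\newline
Let $t_0>0$ and $p\doteq1+4\kappa^2$. On $[t_0,\infty)\times\R$, let $u$ be a smooth scalar solution of $\partial_tu=u''$ with $\inf u>0$, and let $Y$ be a smooth self-adjoint solution of either $\partial_tY=\mathcal{J}Y$ or $\partial_tY=\mathcal{P}Y$. If $\Vert Y(t_0,s)\Vert^p\leq u(t_0,s)$ for all $s\in\R$, then
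\begin{equation*}
\Vert Y(t,s)\Vert\leq2\kappa\,u(t,s)^{1/p}\ ,\qquad t\geq t_0,\ s\in\R\ .
\end{equation*}
\end{lemma}

\begin{proof}
The function $w\doteq u^{1/p}$ satisfies $\partial_tw-w''=(p-1)(w')^2/w$. Set $X\doteq w(2B-\one)$ and $Q\doteq\im(g\W)$. From $g'=-ivg$, one gets $2B'+i[v,B]=\{v,Q\}$. Together with (\ref{barrier}) and $2B-\one\geq\one$, this gives
\begin{align*}
(\partial_t-\mathcal{P})X&=wv^2-2w'\{v,Q\}+(p-1)\frac{(w')^2}{w}(2B-\one)\\
&\geq w\Big(v-\frac{2w'}{w}Q\Big)^2+\frac{(w')^2}{w}\big((p-1)\one-4Q^2\big)\geq0\ .
\end{align*}
At time $t_0$, we have $X\geq w\one\geq\pm Y$. If $\partial_tY=\mathcal{J}Y$, apply Lemma \ref{lem-max} with $K=0$ to $Y_{1,2}=X\pm Y$. If $\partial_tY=\mathcal{P}Y$, apply it to $Y_1=Y_2=X+Y$ and to $Y_1=Y_2=X-Y$. In both cases, $\pm Y\leq X\leq2\kappa w\one$.
\end{proof}

\begin{lemma}[The scattering phase]
\label{lem-S}\mbox{}\newline
In the situation of Theorem \ref{thm-scatt} (ii), $\mathrm{S}$ is unitary on $\X_0$ and $-1\notin\sigma(\mathrm{S})$. If $\W_{\pm}$ exist on $\X$, then they are unitary.
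\end{lemma}

\begin{proof}
The operator $\mathrm{S}$ is unitary since $\W_{\pm}$ are isometries with the same range. Letting $s\to\pm\infty$ in $B(0,s)\geq\one$, we get
\begin{equation}
\re\langle\W_{\pm}\varphi,\W\varphi\rangle\geq\Vert\varphi\Vert^2 \label{ends}
\end{equation}
whenever $\W_{\pm}\varphi$ exists. Therefore, $\Vert(\one+\mathrm{S})\varphi\Vert=\Vert(\W_++\W_-)\varphi\Vert\geq2\Vert\varphi\Vert/\kappa$ on $\X_0$. If $\W_{\pm}$ exist on $\X$, then $\W$ and $\W_{\pm}^{\ast}\W$ both have real part at least $\one$ and are thus invertible. So the isometries $\W_{\pm}$ are invertible.
\end{proof}

We can now define $\Theta$ by the principal logarithm, as well as the isometry
\begin{equation*}
\W_0\doteq\W_+\e^{i\Theta}=\W_-\e^{-i\Theta}:\X_0\to\X\ .
\end{equation*}
It remains to use the strong limits (\ref{wave}) in the norm estimate of Lemma \ref{lem-dom}. To this end, we take the operator $Z$ of Lemma \ref{lem-explicit} to be of rank one, built from an approximate eigenvector of $\Theta$. Below, $\erf(x)\doteq2\pi^{-1/2}\int_0^x\e^{-r^2}\dd r$.

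\begin{lemma}[Approximate eigenvectors of the phase]
\label{lem-eigen}\mbox{}\newline
There is $\delta_0\in(0,1/2)$, depending only on $\kappa$, with the following property. If $\delta\in(0,\delta_0]$, $|\vartheta|<\pi/2$ and $\varphi\in\X_0$ is a unit vector with $\Vert(\Theta-\vartheta\one)\varphi\Vert\leq\delta$, then
\begin{equation*}
\limsup_{t\to\infty}\ \sup_{s\in\R}\big\Vert g(t,s)\W_0\varphi-\e^{i\Theta\erf(s/\sqrt{4t})}\varphi\big\Vert\leq C\delta\ln(1/\delta)\ .
\end{equation*}
\end{lemma}

\begin{proof}
Set $\psi\doteq\W_0\varphi$, $y\doteq g\psi$ and $f\doteq\langle\varphi,y\rangle$. We first show that the unit vector $y$ stays close to the line $\mathbb{C}\varphi$, and then determine the phase of $f$.

\step{1} Since $\psi=\W_{\pm}\e^{\pm i\Theta}\varphi$, we have $y(0,s)\to\e^{\pm i\Theta}\varphi$ as $s\to\pm\infty$. Moreover, $\Vert g(t)-g(0)\Vert=\Vert\U_t-\one\Vert$. So there are $t_0,R>0$ such that
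\begin{equation}
\Vert y(t_0,s)-\e^{\pm i\vartheta}\varphi\Vert\leq2\delta\qquad\text{for }\pm s\geq R\ . \label{initial}
\end{equation}
By Lemma \ref{lem-explicit}, the functions
\begin{equation*}
Y_0\doteq|\varphi\rangle\langle\varphi|-|y\rangle\langle y|\qquad\text{and}\qquad Y_{\pm}\doteq\im\big(\e^{\mp i\vartheta}|y\rangle\langle\varphi|\big)
\end{equation*}
solve $\partial_tY_0=\mathcal{J}Y_0$ and $\partial_tY_{\pm}=\mathcal{P}Y_{\pm}$. Their norms are at most $1$, and
\begin{equation*}
\Vert Y_0\Vert=\sqrt{1-|f|^2}=\Vert y-f\varphi\Vert=\Vert g^{\ast}\varphi-\bar{f}\psi\Vert\ ,\qquad\langle\varphi,Y_{\pm}\varphi\rangle=\im(\e^{\mp i\vartheta}f)\ .
\end{equation*}
By (\ref{initial}), at time $t_0$ we have $\Vert Y_0\Vert\leq2\delta$ for $|s|\geq R$, and $\Vert Y_{\pm}\Vert\leq2\delta$ for $\pm s\geq R$.

We apply Lemma \ref{lem-dom} with $u=(2\delta)^p+\mathsf{G}_{t-t_0}\chi$, where $\chi:\R\to[0,1]$ is smooth. For $Y_0$, let $\chi$ have compact support and equal $1$ on $[-R,R]$. Then $\mathsf{G}_{t-t_0}\chi\to0$ uniformly as $t\to\infty$. For $Y_{\pm}$, let $\chi$ equal $1$ for $\pm s\leq R$ and vanish for $\pm s\geq R+1$. Then $\mathsf{G}_{t-t_0}\chi(s)\leq\e^{-s^2/4t}+o(1)$, uniformly for $\pm s\geq0$. Hence, there is a time $t_1$ such that, for all $t\geq t_1$,
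\begin{align}
\Vert y-f\varphi\Vert=\Vert g^{\ast}\varphi-\bar{f}\psi\Vert&\leq C\delta&&\text{for }s\in\R\ ,\label{line}\\
|\im(\e^{\mp i\vartheta}f)|&\leq C\delta+C\e^{-cs^2/t}&&\text{for }\pm s\geq0\ .\label{tails}
\end{align}

\step{2} Let $\zeta\doteq\langle\psi,\W\varphi\rangle$, so that $|\zeta|\leq\kappa$. From $B\geq\one$ and (\ref{line}), we get $\re(f\zeta)\geq1-C\delta$ for $t\geq t_1$. From (\ref{ends}) and $\W_{\pm}\varphi=\W_0\e^{\mp i\Theta}\varphi$, we get $\re(\e^{\pm i\vartheta}\zeta)\geq1-\kappa\delta$. So, for small $\delta_0$, the numbers $f(t,s)$ and $\e^{\pm i\vartheta}$ all belong to
\begin{equation*}
\mathsf{K}\doteq\{z\in\mathbb{C}:|z|\leq1,\ \re(z\zeta)\geq1/2\}\ .
\end{equation*}
Adding the inequalities for $\e^{\pm i\vartheta}$ shows that $\re\zeta>0$. Therefore, $\mathsf{K}$ does not meet $(-\infty,0]$, and the principal argument equals $\arg(z\zeta)-\arg\zeta$ on $\mathsf{K}$. In particular, the arguments of two points of $\mathsf{K}$ differ by at most $2\arccos(1/(2\kappa))<\pi$. Also, $|z|\geq1/(2\kappa)$ on $\mathsf{K}$.

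It follows that $\alpha\doteq\arg f$ is smooth and bounded for $t\geq t_1$, and that $|\alpha\mp\vartheta|\leq C|\im(\e^{\mp i\vartheta}f)|$. By (\ref{tails}),
\begin{equation}
|\alpha(t,s)-\vartheta\,\mathrm{sgn}(s)|\leq C\delta+C\e^{-cs^2/t}\ ,\qquad t\geq t_1,\ s\neq0\ . \label{phase}
\end{equation}

\step{3} By (\ref{first-order})--(\ref{HM}), $f'=-i\langle\varphi,vy\rangle$ and $\partial_tf-f''=\langle\varphi,v^2y\rangle$. Hence,
\begin{equation*}
(\partial_t-\partial_s^2)\ln f=\langle\varphi,v^2y/f\rangle-\langle\varphi,vy/f\rangle^2\ .
\end{equation*}
The right-hand side becomes real when $y/f$ is replaced by $\varphi$. Taking imaginary parts and using (\ref{line}) and Proposition \ref{prop-decay}, we obtain
\begin{equation}
|\partial_t\alpha-\alpha''|\leq C\delta\Vert v\Vert^2\leq C\delta/t\ ,\qquad t\geq t_1\ . \label{approx-heat}
\end{equation}
For $t\geq t_1/\delta^2$, apply Duhamel's formula to $\alpha$ on the interval $[\delta^2t,t]$. The source term (\ref{approx-heat}) contributes at most $C\delta\ln(1/\delta)$. At time $\delta^2t$, the Gaussian in (\ref{phase}) has integral $C\delta\sqrt{t}$, while the kernel of $\mathsf{G}_{(1-\delta^2)t}$ is bounded by $C/\sqrt{t}$. So the right-hand side of (\ref{phase}) contributes at most $C\delta$. Finally, $\mathsf{G}_{(1-\delta^2)t}\,\mathrm{sgn}$ differs from $\erf(s/\sqrt{4t})$ by at most $C\delta^2$. Altogether,
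\begin{equation*}
\sup_{s\in\R}\big|\alpha(t,s)-\vartheta\erf(s/\sqrt{4t})\big|\leq C\delta\ln(1/\delta)\ .
\end{equation*}
The lemma follows, since $\Vert y-\e^{i\alpha}\varphi\Vert\leq C\delta$ by (\ref{line}), and $\Vert(\e^{ir\Theta}-\e^{ir\vartheta})\varphi\Vert\leq\delta$ for $|r|\leq1$.
\end{proof}

\begin{proposition}[Self-similar profile]
\label{prop-profile}\mbox{}\newline
For every $\varphi\in\X_0$,
\begin{equation}
\lim_{t\to\infty}\ \sup_{x\in\R}\big\Vert g(t,x\sqrt{t})\W_0\varphi-\e^{i\Theta\erf(x/2)}\varphi\big\Vert=0\ , \label{profile}
\end{equation}
and the two limits (\ref{limits}) hold.
\end{proposition}

\begin{proof}
Split $(-\pi/2,\pi/2)$ into at most $C/\delta$ intervals of length at most $\delta$, and let $\varphi=\sum_k\varphi_k$ be the corresponding spectral decomposition for $\Theta$. The pieces are orthogonal, so $\sum_k\Vert\varphi_k\Vert\leq C\delta^{-1/2}\Vert\varphi\Vert$. By Lemma \ref{lem-eigen}, applied to each nonzero piece, the limit superior in (\ref{profile}) is at most $C\delta^{1/2}\ln(1/\delta)\Vert\varphi\Vert$. Letting $\delta\to0$ proves (\ref{profile}).

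At $x=0$, we get $\U_t\W_0\varphi\to\varphi$, which is equivalent to the first limit of (\ref{limits}). By Proposition \ref{prop-decay}, the functions $x\mapsto g(t,x\sqrt{t})\W_0\varphi$ have uniformly bounded second derivatives. So their uniform convergence implies the convergence of their first derivatives. At $x=0$, by (\ref{first-order}), this means that
\begin{equation*}
\lim_{t\to\infty}\big(-i\sqrt{t}\,\V_t\U_t\W_0\varphi\big)=\frac{i}{\sqrt{\pi}}\Theta\varphi\ .
\end{equation*}
Since $\sqrt{t}\,\V_t$ is uniformly bounded and $\U_t\W_0\varphi\to\varphi$, the second limit of (\ref{limits}) follows.
\end{proof}

\end{document}
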